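\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\ceil}[1]{\lceil#1\rceil}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\card}[1]{\lvert#1\rvert}
\newcommand*{\AF}{\mathrm{AF}}
\newcommand*{\ODD}{\mathrm{ODD}}
\newcommand*{\Ex}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clai}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{Anagram-free coloring\\ for tree graphs and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring of a graph is anagram-free if there is no path whose two
halves carry the same multiset of colors. We answer two questions of
Kam\v{c}ev, {\L}uczak, and Sudakov about the number of colors needed. The
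maximum over trees with $n$ vertices is $\Theta(\log n/\log\log n)$, and the
maximum over planar graphs with $n$ vertices is $n^{1/2-o(1)}$. We also show
that the complete binary tree with $d$ levels needs
$d\cdot2^{-\Theta(\sqrt{\log d\log\log d})}$ colors, where the earlier bounds
were $\Omega(\sqrt{d/\log d})$ and $O(d)$.
\end{abstract}

\section{Introduction}

A vertex coloring of a graph $G=(V,E)$ with $k$ colors is a function
$C\colon V\to\{1,\dots,k\}$. Reading the colors along a simple path of $G$
gives a word, and several kinds of colorings are defined by forbidding some of
these words. An \emph{anagram} is a word $XY$ in which $X$ is non-empty and $Y$
is a permutation of $X$. We also call a path an anagram if its word is one.

\begin{defi}
A coloring of $G$ is \emph{anagram-free} if no simple path of $G$ is an
anagram. The least number of colors in such a coloring is the
\emph{anagram-free chromatic number} $\AF(G)$.
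\end{defi}

We will compare this notion with a stronger one, studied in \cite{CKP} and,
under the name of parity vertex coloring, in \cite{BBJK}.

\begin{defi}
A coloring of $G$ is \emph{odd} if on every simple path some color is used an
odd number of times. The least number of colors in such a coloring is the
\emph{odd chromatic number} $\ODD(G)$.
\end{defi}

An anagram uses every color an even number of times, so $\AF(G)\le\ODD(G)$.

The subject goes back to a question of Erd\H{o}s, answered by Ker\"anen
\cite{Ker}: there is an infinite word on four letters in which no block of
consecutive letters is an anagram. Thus, four colors suffice for every path
graph. The extension to other graphs was proposed in \cite{AGHR} and taken up
independently by Kam\v{c}ev, {\L}uczak, and Sudakov \cite{KLS} and by Wilson
and Wood \cite{WW}. To our knowledge, the best bounds so far for three basic
classes are the following.
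\begin{itemize}
\item[(a)]
For the complete binary tree $B_d$ with $d$ levels, \cite{KLS} proves
$\AF(B_d)=\Omega(\sqrt{d/\log d})$. Cheilaris, Keszegh, and P\'alv\"olgyi
\cite{CKP} had shown that $\sqrt d\le\ODD(B_d)\le(1/\log_23+o(1))d$; see
\cite{Sou} for a lower order improvement of the first inequality.
\item[(b)]
Every tree with $n$ vertices has an anagram-free coloring with $O(\log n)$
colors \cite{KLS,WW}, and a theorem of \cite{WW} gives trees that need
$\Omega(\log n/\log\log n)$. It is asked in \cite{KLS} whether some trees need
$\Omega(\log n)$.
\item[(c)]
Every planar graph with $n$ vertices has an anagram-free coloring with
$O(\sqrt n)$ colors, and some need $\Omega(\log n)$ \cite{KLS}, even among
those of pathwidth three \cite{CDM}. It is asked in \cite{KLS} whether some
planar graphs need $n^{\varepsilon}$ colors for a fixed $\varepsilon>0$.
\end{itemize}

\subsection*{Our results}

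In section~\ref{sec:trees}, we show that neither side of (a) has the right
order of magnitude. Both $\AF(B_d)$ and $\ODD(B_d)$ are
\[
d\cdot2^{-\Theta(\sqrt{\log d\log\log d})}
\]
(corollary~\ref{cor:binary}). We then answer the question in (b) in the
negative: $O(\log n/\log\log n)$ colors suffice for every tree, and this is
best possible (corollary~\ref{cor:trees}).

These proofs grow out of the treatment of binary trees in \cite{CKP}. The lower
bound there compares the parity vectors of two paths that start at the root. If
the vectors agree, and the color of the branching vertex recurs at the end of
one path, then a forbidden path appears. (The same argument, with counts in
place of parities, is used in \cite{KLS}.) In other words, \emph{a color can be
reused only where the colors seen so far reveal the turns taken at its earlier
occurrences}. The colorings of \cite{CKP} exploit the converse: they reuse the
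colors of the top levels after marking different subtrees by different sets of
colors. We apply both directions at many scales simultaneously.

In section~\ref{sec:planar}, we answer the question in (c) in the affirmative,
with the optimal exponent: some planar graphs need $\Omega(\sqrt n/\log^2n)$
colors (theorem~\ref{thm:planar}). Here two paths with equal color counts are
found by a random construction instead of the pigeonhole principle.
Section~\ref{sec:conclusion} lists what remains open.

\subsection{Preliminaries}

We write $\log$ for the base 2 logarithm. Both $\AF$ and $\ODD$ are monotone
under taking subgraphs.

\begin{defi}[Count vector]
The \emph{count vector} of a sequence of colors lists how many times each color
occurs in it. Its reduction modulo 2 is the \emph{parity vector}.
\end{defi}

\begin{obs}\label{obs:erase}
If we erase all occurrences of some colors from an anagram, then what remains
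is empty or an anagram.
\end{obs}
\begin{proof}
The remains of the two halves still have equal count vectors.
\end{proof}

In a rooted tree, a \emph{root path} is a path that starts at the root. The
\emph{top vertex} of a path is its vertex closest to the root. Removing it
leaves two, possibly empty, descending paths, which we call the \emph{legs}.

We write $\mathsf H$ and $\mathsf I$ for entropy and mutual information, in
bits; see \cite{CT} for the chain rule, Kraft's inequality, and Pinsker's
inequality. The last of these implies that if $D,Y,Z$ are random variables and
$D\in\{0,1\}$, then
\begin{equation}\label{eq:pinsker}
2\,\Ex\bigl[(\Pr(D=1\mid Y,Z)-\Pr(D=1\mid Z))^2\bigr]\le\mathsf I(D;Y\mid Z).
\end{equation}
We also use Azuma's inequality. If $F$ is determined by random variables that
are exposed one by one, and exposing the $l^{\text{th}}$ changes the
conditional expectation of $F$ by at most $d_l$, then
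\begin{equation}\label{eq:azuma}
\Pr(\card{F-\Ex F}\ge t)\le2\exp\bigl(-t^2/(2\textstyle\sum_ld_l^2)\bigr).
\end{equation}

\section{Tree graphs}\label{sec:trees}

We begin with the argument of \cite{CKP,KLS}, in the form that we need.

\begin{clai}\label{claim:turn}
In a rooted tree with an anagram-free coloring $C$, let $v_0,\dots,v_t$ and
$v'_0,\dots,v'_t$ be root paths whose first $t$ vertices have the same count
vector. If $j<t$, $v_j=v'_j$, and $C(v_j)=C(v_t)$, then $v_{j+1}=v'_{j+1}$.
\end{clai}
\begin{proof}
Otherwise $v_t,\dots,v_{j+1}$ followed by $v_j,v'_{j+1},\dots,v'_{t-1}$ is a
simple path, and these two parts have the same count vector.
\end{proof}

\subsection{Lower bound for complete binary trees}

Let $h=2^L$ with $L\ge1$, and fix an anagram-free coloring of $B_h$ with
$k\le h$ colors. Let $v_0,\dots,v_{h-1}$ be a uniformly random path from the
root to a leaf, and let $c_t$ be the color of $v_t$. A \emph{dyadic interval}
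is a subset of $\{0,\dots,h-1\}$ of the form $\{i2^s,\dots,(i+1)2^s-1\}$. In
this subsection $I$ always denotes a dyadic interval, and $K(I)$ is the number
of distinct colors $c_t$ with $t\in I$.

By claim~\ref{claim:turn}, the turn at $v_j$ can be recovered whenever its
color recurs. The next lemma charges this information to dyadic intervals. An
interval with few colors can pay for only a few turns. (Charging information to
a binary tree of time intervals is familiar from data structure lower bounds
\cite{PD}.)

\begin{lemma}\label{lemma:weights}
There are random variables $a(j,I)\ge0$, for $0\le j\le h-2$ and
$\card I\ge2$, such that
\begin{itemize}
\item[(1)] $\sum_{I\ni t}a(j,I)\ge1$ whenever $j<t$ and $c_j=c_t$, and
\item[(2)] $\Ex\sum_ja(j,I)\le4L^2\,\Ex K(I)$ for every $I$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D_j\in\{0,1\}$ tell which child of $v_j$ is $v_{j+1}$, so that knowing
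$v_j$ is the same as knowing $D_0,\dots,D_{j-1}$. Let $Y_I$ be the count vector
of the colors $c_t$ with $t$ in the first half of $I$, and let $Z_I$ be the
list of all $Y_{I'}$ with $I'\supsetneq I$. Define
\[
\Delta(j,I)=\Pr(D_j=1\mid v_j,Z_I,Y_I)-\Pr(D_j=1\mid v_j,Z_I)
\]
and $a(j,I)=4L\,\Delta(j,I)^2$.

Fix $j<t$. The sum of $\Delta(j,I)$ over the $L$ intervals $I\ni t$ with
$\card I\ge2$ telescopes to
\[
\Pr\bigl(D_j=1\mid v_j,(Y_I)_{I\ni t}\bigr)-\tfrac12 .
\]
The vectors $Y_I$ with $I\ni t$ determine the count vector of
$c_0,\dots,c_{t-1}$: it is the sum of those for which $t$ lies in the second
half of $I$. So, on every outcome with $c_j=c_t$, claim~\ref{claim:turn} shows
that the conditional probability above is $0$ or $1$. The Cauchy--Schwarz
inequality then gives $\sum_{I\ni t}\Delta(j,I)^2\ge1/(4L)$, which is (1).

By \eqref{eq:pinsker} and the chain rule,
\[
\Ex\sum_ja(j,I)\le2L\sum_j\mathsf I(D_j;Y_I\mid D_0,\dots,D_{j-1},Z_I)
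\le2L\,\mathsf H(Y_I).
\]
We can encode $Y_I$ by listing its non-zero entries. For each of them we use
$L$ bits for the color, $L-1$ bits for the multiplicity, and one bit to say
whether the list continues. This is a prefix-free code of length at most
$2L\,K(I)$. Hence $\mathsf H(Y_I)\le2L\,\Ex K(I)$, and (2) follows.
\end{proof}

\begin{theorem}\label{thm:lower}
For all large $d$, $\AF(B_d)\ge d\cdot2^{-10\sqrt{\log d\log\log d}}$.
\end{theorem}
\begin{proof}
Let $L=\floor{\log d}$, $h=2^L$, $g=\ceil{3\sqrt{L\log L}}$, and $R=2^g$. It is
enough to show that $\AF(B_h)>h/R^3$, so suppose that $k\le h/R^3$ colors
suffice. Put
\[
f_s=\frac1h\sum_{\card I=2^s}\Ex K(I)\quad\text{for }0\le s\le L,
\]
and $f_s=0$ for $s>L$. Then $1=f_0\ge f_1\ge\cdots$. We show that this sequence
cannot decrease fast enough.

Fix $s\le L$. Call a position $t$ \emph{new} if $c_t$ does not occur earlier in
the dyadic interval of length $2^s$ that contains $t$. The expected number of
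new positions is $hf_s$. Let $n_t$ be the number of $j<t$ with $c_j=c_t$. At
most $kR^2\le h/R$ positions have $n_t<R^2$. For every other new position,
lemma~\ref{lemma:weights}(1) gives
\[
1\le\frac1{n_t}\sum_{j<t,\;c_j=c_t}\ \sum_{I\ni t}a(j,I).
\]
Add these inequalities. The coefficient of $a(j,I)$ is at most the sum of
$1/n_t$ over the new positions $t\in I$ with $c_t=c_j$ and $n_t\ge R^2$. These
$n_t$ are distinct positive integers less than $2^L$, so the coefficient is at
most $L$. If $\card I\le2^{s+g}$, then there are at most $R$ such positions, so
the coefficient is at most $1/R$.

We take expectations, apply lemma~\ref{lemma:weights}(2) to each of the $L$
possible lengths of $I$, and divide by $h$. This yields
\[
f_s\le\frac1R+\frac{4L^3}R+4L^4f_{s+g},
\quad\text{and so}\quad
f_s+\frac1R\le6L^4\Bigl(f_{s+g}+\frac1R\Bigr).
\]
Using this $\floor{L/g}+1$ times, starting from $s=0$, we get
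$R\le(6L^4)^{L/g+1}$. Thus $g\le(\frac43+o(1))\sqrt{L\log L}$, which
contradicts the choice of $g$.
\end{proof}

\subsection{Recording symbols by sets of colors}

The prefix set-free families of \cite{CKP} let a set of colors identify a
subtree. A subset of $k$ colors holds only $k$ bits, so we cannot afford to
remember all turns in this way. We remember only the recent ones, and then each
color can carry many bits. Each register in the following proof is essentially
the linear write-once memory code of Rivest and Shamir \cite{RS}.

\begin{lemma}\label{lemma:record}
Let $W,b\ge1$ be integers and $q=2^b$. There is a palette of $4Wq$ colors,
split into $2W$ classes, and a rule that reads symbols from an alphabet of size
$q$ one by one and outputs two colors after each, with the following
properties.
\begin{itemize}
\item[(1)] The output runs through the $2W$ classes in a fixed cyclic order.
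\item[(2)] If the input is cut into \emph{rounds} of $Wq$ symbols, then no
color is output twice in a round.
\item[(3)] If two inputs of the same length $j$ give outputs with the same
parity vector, then their last $\min(j,W)$ symbols agree.
\end{itemize}
\end{lemma}
\begin{proof}
Regard the alphabet as a subset of the group $\Gamma=\mathbb Z_2^{b+1}$. The
colors are the triples
$(\rho,e,\gamma)\in\mathbb Z_W\times\{1,2\}\times\Gamma$, and $(\rho,e)$ is the
class. The \emph{content of register $\rho$} is the sum of $\gamma$ over all
colors $(\rho,e,\gamma)$ output so far, with multiplicity. It depends only on
the parity vector of the output.

On reading the $j^{\text{th}}$ symbol, let $\rho=j\bmod W$. Output
$(\rho,1,\gamma_1)$ and $(\rho,2,\gamma_2)$, chosen so that the content of
register $\rho$ becomes this symbol. There are $2q$ such pairs, and each of
$\gamma_1,\gamma_2$ determines the other. At most $q-1$ colors of either class
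were used earlier in the round, so some pair consists of two colors not yet
used in the round. We take the first such pair in a fixed order. Properties (1)
and (2) are immediate, and (3) holds because the registers contain the last $W$
symbols.
\end{proof}

\subsection{Upper bound for complete binary trees}

The plan is to reuse a few colors many times, and to record the turns taken at
their vertices on a sparse set of levels. The recording colors are reused too.
The turns taken at their vertices are recorded on a still sparser set of
levels, and so on.

\begin{lemma}\label{lemma:blocks}
Let $b\ge4$ be a power of two, $J\ge1$, $q=2^b$, and $r=(b/2)^J$. There is a
positive integer $h\le4b(rq)^J$ such that $\ODD(B_h)\le5h/r$.
\end{lemma}
\begin{proof}
First, we lay out the levels. A \emph{$0$-block} is a sequence of $b$ levels of
\emph{type} $0$. Suppose that $j$-blocks are defined and have $n_j$ levels of
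type $j$, where $b$ divides $n_j$. A \emph{$j$-group} consists of $r$ many
$j$-blocks, each followed by a \emph{run} of $2n_j/b$ levels of type $j+1$. A
\emph{$(j+1)$-block} consists of $q$ consecutive $j$-groups. Then
$n_{j+1}=2rqn_j/b$ is again divisible by $b$, because $q$ is.

Take one $J$-block and insert a \emph{separator} level after every $r$ of its
levels. These are the $h$ levels of our tree, from top to bottom. The total
number $h_j$ of levels of type $j$ satisfies $h_0=b(rq)^J$ and
$h_{j+1}=2h_j/b$. Hence $h\le4h_0$ and $h_J=h_0/r$.

Next, we describe the coloring. All palettes are disjoint. Every separator
level has a color of its own. For $j<J$, every $j$-group has a palette for its
levels of type $j$, and there is one more palette for type $J$. A palette of
type $0$ has $b$ colors, and the $i^{\text{th}}$ of them is given to the
$i^{\text{th}}$ level of each $0$-block in the group.

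A palette of type $j+1$ is a copy of the one in lemma~\ref{lemma:record}, with
$W=rn_j/b$. Inside a $j$-block, a root path makes $n_j$ turns at vertices of
type $j$. Read these $n_j$ bits as $n_j/b$ symbols. The run after the block
belongs to some palette; we feed the symbols to the rule of that palette, after
those of its earlier runs, and color the vertices of the path in the run by the
output. The color of a vertex depends only on turns taken above it, so the
coloring is well defined. A $j$-group supplies $W$ symbols, and a $(j+1)$-block
supplies one round. Therefore, for every $j$,
\begin{equation}\label{eq:norepeat}
\text{no color of type $j$ repeats on a root path within a $j$-block.}
\end{equation}

A palette of type $j$ has at most $2n_j$ colors, and for $j<J$ it serves $rn_j$
levels. So the types below $J$ use at most $2h/r$ colors in total. Type $J$
uses $2h_J\le2h/r$ colors, and the separators use at most $h/r$.

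It remains to prove that the coloring is odd. Let each separator color and each
color of type $0$ be a class by itself. Then all colors on a level lie in one
class, which we call the class of the level. Suppose that some path uses every
color an even number of times. Let $w$ be its top vertex and $u,v$ its ends,
with $u$ at least as deep as $v$. Let $I$ be the set of levels below that of
$v$, down to and including that of $u$. The path meets the level of $w$ and the
levels in $I$ once, and all other levels an even number of times. Thus the
class of $w$ occurs an odd number of times in $I$, and every other class occurs
an even number of times.

In particular, $I$ contains no separator, so $\card I\le r$. By
lemma~\ref{lemma:record}(1), two levels of positive type and equal class are at
least $2r$ apart. So the levels of positive type in $I$ have distinct classes,
and there is at most one of them. Consecutive $0$-blocks have at least two
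levels of positive type between them, so $I$ meets at most one $0$-block. Hence
all classes in $I$ are distinct. It follows that $u$ is exactly one level below
$v$, and that $u$ and $w$ have the same class.

Let $j$ be the type of $w$. If $u$ and $w$ lie in the same $j$-block, then the
color of $w$ occurs once on the path by \eqref{eq:norepeat}, a contradiction.
So $j<J$, and they lie in different $j$-blocks of one $j$-group. Consider the
palette of the runs of this group. The root paths to $u$ and $v$ pass through
the same runs of this palette, each of them completely. Since $w$ is not of
type $j+1$, they also have the same parity vector on this palette. By
lemma~\ref{lemma:record}(3), they have recorded the same symbols in the current
$j$-group. These symbols include the turn at $w$, where the two root paths
part. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
For all large $d$, $\ODD(B_d)\le d\cdot2^{-\frac13\sqrt{\log d\log\log d}}$.
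\end{theorem}
\begin{proof}
Apply lemma~\ref{lemma:blocks} with $\sqrt{\log d}\le b<2\sqrt{\log d}$ and
$J=\floor{\sqrt{\log d/\log\log d}}$. Then
\[
\log h\le\log(4b)+J^2\log b+Jb=(\tfrac12+o(1))\log d,
\]
so $h\le d$, and $\log r=(\frac12-o(1))\sqrt{\log d\log\log d}$. Cut $B_d$ into
$\ceil{d/h}$ bands of at most $h$ consecutive levels. Color the components of
each band by the lemma, with new colors for each band. A path meets the band of
its top vertex in a subpath, so this coloring is odd. It uses at most $10d/r$
colors.
\end{proof}

Since $\AF\le\ODD$, theorems~\ref{thm:lower} and~\ref{thm:upper} give the
following.

\begin{corollary}\label{cor:binary}
Both $\AF(B_d)$ and $\ODD(B_d)$ are
$d\cdot2^{-\Theta(\sqrt{\log d\log\log d})}$.
\end{corollary}

\subsection{Upper bound for arbitrary trees}

An arbitrary tree may have long paths and large degrees. As in \cite{WW}, we
handle long paths with Ker\"anen's word, which we denote by
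$\kappa_0\kappa_1\kappa_2\dots$. We handle large degrees by recording words of
variable length.

\begin{theorem}\label{thm:trees}
Every tree $T$ with $n$ vertices has $\AF(T)=O(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Let $b$ be the least positive integer with $b^22^b\ge2\log n$, and let $q=2^b$.
Then $bq=O(\log n/\log\log n)$. Root $T$, and let $s(v)$ be the number of
vertices in the subtree of $v$.

First, we decompose $T$ from the top down. The root \emph{starts a piece}. If
$x$ starts a piece, then this piece consists of the vertices $v$ in the subtree
of $x$ with $s(v)>s(x)/q$. An \emph{exit} of the piece is a vertex outside it
whose parent is inside it. The exits $u$ have disjoint subtrees. So, by Kraft's
inequality, we can give them codewords over an alphabet of size $q$, none a
prefix of another, of lengths
\[
t(u)=\bigl\lceil\log_q(s(x)/s(u))\bigr\rceil .
\]
Since $s(x)/s(u)\ge q$, we have $1\le t(u)\le2\log_q(s(x)/s(u))$. The
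descendants of $u$ at distance $1,\dots,2t(u)$ are \emph{recording vertices},
and those at distance $2t(u)+1$ start new pieces.

The codewords of the exits on a root path have total length at most
$2\log_qn\le bq$. The \emph{stage} $\sigma$ of a piece is the total length of
the codewords of the exits above it, and its \emph{phase} is
$\floor{\sigma/b}$. The vertices and the exits of a piece inherit its stage and
phase. We color with three disjoint palettes.
\begin{itemize}
\item A vertex $v$ of depth $i$ in the piece started by $x$ gets the triple
formed by its phase, its \emph{rank} $\floor{\log(s(x)/s(v))}<b$, and
$\kappa_i$.
\item An exit gets the pair formed by its stage and the parity of its depth.
\item Along each root path, we feed the codewords of the exits to the rule of
lemma~\ref{lemma:record}, with $W=b$, and give the output to the recording
vertices in order.
\end{itemize}
This uses $O(bq)$ colors. Call the colors of the last two kinds
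\emph{special}. No special color repeats on a root path, because stages
increase strictly from piece to piece and the input fits in one round.

Suppose that a path $P$ with top vertex $w$ is an anagram. The color of $w$
occurs again on $P$, so $w$ lies in a piece, say of stage $\sigma$ and phase
$\varphi$. A special color occurs at most once on each leg, so the two legs
have the same set of special colors. We have three cases.

\begin{itemize}
\item[(i)] This set is empty.

Then $P$ lies in one piece. Ranks do not decrease along a leg, and at most one
child of $w$ has the rank of $w$. So the vertices of $P$ of that rank form a
descending path. By observation~\ref{obs:erase}, this path is an anagram, and
we get an anagram in Ker\"anen's word.
\end{itemize}

In the remaining cases, the legs leave the piece of $w$ through distinct exits
$u_1$ and $u_2$.

\begin{itemize}
\item[(ii)] Some leg, say the one through $u_1$, ends in a piece of phase
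$\varphi$.

Let $\tau$ be the stage of that piece, so $0<\tau-\sigma<b$. This leg has
exactly $2(\tau-\sigma)$ recording vertices, and hence so does the other. The
root paths to the two ends of $P$ therefore record $\tau$ symbols each, with
the same set of colors. By lemma~\ref{lemma:record}(3), their last
$\tau-\sigma$ symbols form the same word. This word begins with the codeword of
$u_1$. It also begins with, or is a prefix of, the codeword of $u_2$. So one of
the two codewords is a prefix of the other, a contradiction.

\item[(iii)] No leg ends in a piece of phase $\varphi$.

Let $z_1$ and $z_2$ be the last exits of phase $\varphi$ on the two legs. They
have the same color, hence the same stage $\tau$ and depths of the same parity.
So the subpath $P'$ from $z_1$ to $z_2$ has an odd number of vertices. The two
legs of $P'$ have equally many exits, and $2(\tau-\sigma)$ recording vertices
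each. Thus an odd number of vertices of $P'$ lie in pieces. By the assumption
of this case, these are exactly the vertices of $P$ in pieces of phase
$\varphi$. Their colors are used nowhere else on $P$, so some color occurs an
odd number of times, a contradiction.
\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:trees}
The maximum of $\AF(T)$ over all trees $T$ with $n$ vertices is
$\Theta(\log n/\log\log n)$.
\end{corollary}
\begin{proof}
Wilson and Wood \cite{WW} proved that the complete $D$-ary tree of height $h$
has no anagram-free coloring with $k$ colors if $D^k\le(D/k)^h$. For $k\ge2$,
take $D=k^2$ and $h=2k$. This tree has at most $2k^{4k}$ vertices, which gives
the lower bound. The upper bound is theorem~\ref{thm:trees}.
\end{proof}

\section{Planar graphs}\label{sec:planar}

A large grid minor does not force many colors, because every graph has a
subdivision with an anagram-free coloring that uses eight colors \cite{WWsub}.
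We use a grid in which any single vertex can be bypassed.

\begin{defi}
The graph $G_m$ has a wheel in every \emph{cell} of an $m\times m$ array. A
wheel consists of a cycle on $24$ vertices, its \emph{rim}, and a hub adjacent
to all of them. The rim is split into four vertex-disjoint paths on six
vertices, one facing each side of the cell. For any two cells with a common
side, the two facing paths are joined by a non-crossing perfect matching.
\end{defi}

The graph $G_m$ is planar and has $25m^2$ vertices. A set of cells is
\emph{connected} if it is connected through common sides.

\begin{lemma}\label{lemma:cycle}
Take the wheels of a non-empty connected set of cells, and delete at most one
vertex from each. The remaining vertices form the vertex set of a cycle.
\end{lemma}
\begin{proof}
What remains of a wheel has a spanning cycle that misses at most two rim edges.
The matching between two adjacent wheels forms five quadrilaterals, so in one
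of them both rim edges belong to these cycles. Replacing these two edges by the
other two edges of the quadrilateral merges two cycles into one. Do this for
every edge of a spanning tree of the set of cells. Different edges of the tree
involve different rim edges.
\end{proof}

We will find two disjoint cycles with the same count vector and an edge between
them, as is done for random regular graphs in \cite{KLS}. The first step of the
proof discards rows and columns on which some color is concentrated; a similar
step is used for linear colorings of grids in \cite{BDHJM}.

\begin{theorem}\label{thm:planar}
With $n=25m^2$, we have $\AF(G_m)=\Omega(\sqrt n/\log^2n)$.
\end{theorem}
\begin{proof}
Let $p=10^{-2}$, $\eta=10^{-5}$, and $\delta=\eta^2/(80\ln n)$. We show that
every coloring with $k$ colors contains an anagram if
\begin{equation}\label{eq:k}
k\bigl(1+\delta^{-1}\ln(2n)\bigr)\le m-3 .
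\end{equation}

\smallskip\noindent\emph{Discarding lines.}
A \emph{line} is a row or a column of cells. At first all lines are
\emph{alive}. The \emph{box} is the rectangle of cells bounded by, and
including, the outermost alive rows and columns. For an alive line $\ell$, let
$\omega_i(\ell)$ be the number of vertices of color $i$ in the cells of $\ell$
inside the box. Let $N_i$ be the sum of $\omega_i(\ell)$ over all alive lines.
As long as $\omega_i(\ell)>\delta N_i$ for some $i$ and $\ell$, we discard
$\ell$ and update these quantities.

Such a step multiplies $N_i$ by less than $1-\delta$, and it increases no
$N_{i'}$. Since $N_i$ is an integer and is initially at most $2n$, each color
causes at most $1+\delta^{-1}\ln(2n)$ steps. By \eqref{eq:k}, the process stops
with at least three alive rows and three alive columns, and then
\begin{equation}\label{eq:light}
\omega_i(\ell)\le\delta N_i\quad\text{for every color $i$ and alive line $\ell$.}
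\end{equation}
From now on we consider only cells in the box. The alive lines other than its
four boundary lines are \emph{inner}.

\smallskip\noindent\emph{Choosing two sets of cells.}
In each wheel, choose a uniformly random \emph{spare} vertex. Select each inner
line with probability $p$. All these choices are independent. Give the selected
columns the signs $-1,+1,-1,\dots$ in order, and do the same for the rows. Let
$\varepsilon(\ell)$ be the sign of $\ell$, and $0$ if $\ell$ is not selected.

We now make a \emph{correction} that affects at most six lines. If the number
of selected columns is even, we reverse the decision about the last inner
column; it gets sign $-1$ if it becomes selected. We do the same for the rows.
Finally, we select the four boundary lines, with sign $+1$. In both directions,
the signs now alternate, begin and end with $+1$, and include a $-1$.

Split the cells on selected lines into sets $U^+$ and $U^-$ as follows. The
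cells on the boundary of the box go to $U^+$. The other cells of the first
negative row go to $U^-$. Each remaining cell follows the sign of its column if
that column is selected, and the sign of its row otherwise.

The set $U^-$ is connected. Indeed, it contains the negative columns and the
first negative row, apart from their ends. Every other negative row is cut by
the positive columns into segments, each of which meets a negative column. The
set $U^+$ is connected too. An inner positive column is cut only once, and both
parts reach the boundary. An inner positive row is cut by the negative columns
into segments, each of which meets a positive column. Moreover, an end cell of
a negative column is in $U^+$ and is adjacent to a cell of $U^-$.

\smallskip\noindent\emph{Estimating the color counts.}
A color with $N_i=0$ does not occur in $U^+\cup U^-$. Fix a color with
$N=N_i>0$ and write $\omega=\omega_i$. By \eqref{eq:light}, $\delta N\ge1$. Let
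$\omega'(\ell)\le\omega(\ell)$ count only the spare vertices of this color. Put
\[
F=\sum_\ell\varepsilon(\ell)\omega(\ell),\qquad
F'=\sum_\ell\varepsilon(\ell)\omega'(\ell),\qquad
A=\sum_\ell\card{\varepsilon(\ell)}\,\omega'(\ell),
\]
and let $M$ be the number of vertices of this color in cells that lie on two
selected lines. The correction changes each of these four quantities by at most
$6\delta N$. We first estimate them before the correction.

We have $\Ex A\ge p(1-4\delta)N/25\ge(40\eta-\delta)N$ and
$\Ex M\le p^2N/2=5\eta N$. The decision about a line $\ell$ affects $A$ and $M$
by at most $\omega(\ell)$. The choice of a spare vertex affects $A$ by at most
$2$, and it matters in at most $N$ cells. So for $A$ and $M$ we can apply
\eqref{eq:azuma} with $\sum d_l^2\le\delta N^2+4N\le5\delta N^2$.

For $F$, expose the inner columns $\ell_1,\ell_2,\dots$ in order, and then the
inner rows in the same way. Given the decisions about $\ell_1,\dots,\ell_l$,
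the expectation of $\varepsilon(\ell_j)$ for $j>l$ is $\pm p(1-2p)^{j-l-1}$.
Taking $l=0$ in both directions gives $\card{\Ex F}\le\delta N$. Also, exposing
$\ell_l$ changes the conditional expectation of $F$ by at most
\[
d_l=\omega(\ell_l)+2p\sum_{j>l}(1-2p)^{j-l-1}\omega(\ell_j)\le2\delta N .
\]
These numbers sum to at most $2N$ over the columns and rows together, so
$\sum d_l^2\le4\delta N^2$. The same bounds hold for $F'$, for every fixed
choice of spare vertices.

By \eqref{eq:azuma}, each of the four quantities deviates from its expectation
(for $F'$, given the spare vertices) by $\eta N/2$ or more with probability at
most $2\exp(-\eta^2/(40\delta))=2n^{-2}$. We have $8kn^{-2}<1$ and
$7\delta\le\eta/2$. Hence there is an outcome in which, after the correction
and for every color,
\[
\card F\le\eta N,\qquad\card{F'}\le\eta N,\qquad
A\ge39\eta N,\qquad M\le6\eta N .
\]

\smallskip\noindent\emph{Making the counts equal.}
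Consider the number of vertices of a given color in $U^+$ minus the number in
$U^-$. A vertex on one selected line contributes equally to this difference and
to $F$. For a vertex on two selected lines, the contributions differ by $1$. So
the difference has absolute value at most $\card F+M\le7\eta N$. On the other
hand, each of $U^+$ and $U^-$ contains at least
\[
\tfrac12(A-\card{F'})-2M\ge7\eta N
\]
spare vertices of this color. Thus, by deleting spare vertices, we can make the
two counts equal for every color.

Each wheel loses at most one vertex. By lemma~\ref{lemma:cycle}, we obtain two
disjoint cycles with the same count vector. They are joined by an edge, because
at least four of the six edges between two adjacent wheels survive. Going
around the first cycle, across this edge, and around the second cycle gives an
anagram.
\end{proof}

Together with the $O(\sqrt n)$ upper bound of \cite{KLS}, this gives the
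following.

\begin{corollary}
The maximum of $\AF(G)$ over all planar graphs $G$ with $n$ vertices is
$n^{1/2-o(1)}$.
\end{corollary}

\section{Discussion and open problems}\label{sec:conclusion}

For complete binary trees, we have determined $\log(d/\AF(B_d))$ up to a
constant factor, without optimizing the constants. We do not know whether its
ratio to $\sqrt{\log d\log\log d}$ has a limit, or whether
$\ODD(B_d)=O(\AF(B_d))$.

The trees that attain the bound in corollary~\ref{cor:trees} have unbounded
degree, and complete binary trees need far fewer colors. It would be
interesting to find the maximum over all $n$-vertex trees of maximum degree
three.

For planar graphs, a factor of $\log^2n$ remains between the bounds. One
logarithm comes from discarding lines and the other from the union bound over
the colors. Do some planar graphs need $\Omega(\sqrt n)$ colors, and is the
ordinary square grid among them?

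\end{document}
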